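\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathds{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
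\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{On the kinetic Cucker-Smale equation in the full weakly singular range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q83, 35D30, 35Q70}

\begin{abstract}
We prove that the kinetic Cucker-Smale equation with kernel $|x|^{-\alpha}$ has a global weak solution for every $0<\alpha<1$, in every dimension, and from every probability measure with finite first moment. We also show that all limit points of the agent-based dynamics are such solutions. In dimensions $n\geq 2$ existence was known only for $\alpha<\frac12$, by a theorem of Mucha and Peszek \cite{MP2018}. Our range is optimal: in a broad class of radial kernels, existence for all data holds if and only if $\int_0^1 \phi(r) \dd r<\infty$. One step of the proof resembles the barrier method of Shvydkoy \cite{Shv-rough}. A barrier placed inside the velocity support yields a three-body dissipation bound. That bound closes an interaction Morawetz estimate, valid for all weak solutions, which rules out anomalous dissipation at collisions.
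\end{abstract}

\maketitle

\section{Introduction}

Members of a flock respond most strongly to their nearest neighbors. The simplest way to build this into an alignment model is to let the communication kernel blow up at zero distance. For the Cucker-Smale system \cite{CS2007}
\begin{equation}\label{e:CS}
\dot{X}_i = V_i, \quad \dot{V}_i =\sum_{j=1}^N m_j \phi(X_i,X_j) (V_j - V_i), \qquad m_j>0, \quad \sum_{j=1}^N m_j = 1,
\end{equation}
the standard choice, already considered by Ha and Liu \cite{HL2009}, is
\begin{equation}\label{e:power}
\phi(x,y) = \frac{\kappa}{|x-y|^{\alpha}}, \qquad x,y\in \R^n, \quad \kappa,\alpha>0.
\end{equation}
The dynamics changes character at $\alpha = 1$. In the strongly singular range $\alpha \geq 1$ agents never collide \cite{CCMP2017}. In the weakly singular range $\alpha<1$ they may pass through each other or stick together in finite time \cite{P2014}. We refer to \cite{MMPZ2019} for a survey.

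Large flocks are expected to obey the Vlasov-alignment equation
\begin{equation}\label{e:VA}
\p_t \mu + v \cdot \n_x \mu + \n_v \cdot ( \cA(\mu) \mu ) =0, \qquad \cA(\mu)(x,v) = \int_{\R^{2n}} \phi(x,x') (v' - v) \dd\mu(x',v').
\end{equation}
For smooth kernels this is classical \cite{HT2008,HL2009}. For \eqref{e:power}, Carrillo, Choi and Hauray \cite{CCH2014} constructed local-in-time solutions with a density when $\alpha<n-1$, and Ha, Kim, Pickl and Zhang \cite{HKPZ2019} derived the equation from agents with random data and a cut-off kernel. The global theory is due to Mucha and Peszek \cite{MP2018}, who obtained solutions from any compactly supported measure as limits of \eqref{e:CS}, provided $\alpha<\frac12$. The restriction is inherited from \cite{P2015}, where square integrability of $r^{-\alpha}$ is used to bound the accelerations.

Progress in the remaining half of the weakly singular range has relied on a reduction to a first order system, which is special to dimension one. Choi and Zhang \cite{CZ2021} treated $n=1$ and $\alpha<1$, with solutions defined through the reduced system. Peszek and Poyato \cite{PP2022} studied a variant with the matrix-valued kernel $\n^2|x|^{2-\alpha}$, for which the reduction survives, and which agrees with \eqref{e:VA} only if $n=1$. They obtained weak solutions of the second order equation from all data with finite second moment when $\alpha \leq \frac23$. For $\frac23<\alpha<1$ they need an additional condition on the data, which excludes atoms. To our knowledge, global existence for \eqref{e:VA} with $n \geq 2$ and $\frac12 \leq \alpha<1$ has remained open.

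The obstacle is concentration. The energy law bounds the dissipation $\phi(x,x')|v-v'|^2 \dd\mu \dd\mu' \dd t$ only as a measure. Along an approximating sequence a part of it could collapse onto the diagonal $x=x'$, and the limit would then solve \eqref{e:VA} with an extra inelastic collision term. We show that this never happens for $\alpha<1$. For the kernel \eqref{e:power} our results read as follows, in any dimension $n\geq 1$.

\smallskip

$\bullet$ (Morawetz Estimate, Theorem~\ref{t:Mor}) If $\alpha<2$, every global weak solution satisfies, for all $R>0$,
\begin{equation}\label{e:Morintro}
\frac1R \int_0^\infty \iint_{|x-x'| \leq R} |v-v'|^2 \dd\mu_t \dd\mu_t' \dd t \leq C_\alpha \iint |v-v'| \dd\mu_0 \dd\mu_0'.
\end{equation}
The constant depends neither on $n$ nor on the coupling strength $\kappa$. For $\alpha \leq 1$ one can take $C_\alpha = 17$.

\smallskip

$\bullet$ (Existence and Compactness, Theorem~\ref{t:weak}) If $\alpha<1$, every probability measure with finite first moment gives rise to a global weak solution. Every sequence of weak solutions with convergent data has a subsequence converging to a weak solution.

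\smallskip

$\bullet$ (Mean-Field Limit, Proposition~\ref{p:agents} and Corollary~\ref{c:mf}) If $\alpha<1$, the system \eqref{e:CS} has a global solution with absolutely continuous velocities from any initial configuration. If the empirical measures converge initially, then all their limit points solve \eqref{e:VA} for all time. No cut-off, randomness or initial separation of agents is needed.

\smallskip

$\bullet$ (Sharpness, Proposition~\ref{p:sharp}) If $\alpha \geq 1$, some compactly supported data admit no weak solution, even locally in time.

\smallskip

Weak solutions are understood in the symmetrized sense of \cite{PP2022,FP2024}, see Definition~\ref{d:weak}. We make no claim about their uniqueness, so the mean-field convergence holds along subsequences.

One step of our proof resembles the method devised by Shvydkoy \cite{Shv-rough} to prove flocking for rough kernels of Schur class without characteristics. He tests the equation with a function built from the solution itself, and follows the barrier functional $\iint (v_i - v_i' - e(t))_+^2 \dd\mu \dd\mu'$. The level $e(t)$ stays above the velocity diameter, so the functional remains zero. Its derivative consists of triple integrals, in which the kernel is replaced by its minimum over the flock wherever the integrand has a sign.

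We place a barrier inside the support, retain the part of the fluctuation energy that lies below it, and replace the kernel by its minimum over the three agents involved. As the level tends to zero this gives
\begin{equation}\label{e:tripleintro}
\int_0^\infty \iiint \min\{\phi(x,x'),\phi(x,x''),\phi(x',x'')\}\, |v-v'| \dd\mu_t \dd\mu_t' \dd\mu_t'' \dd t \leq \iint |v-v'| \dd\mu_0 \dd\mu_0'.
\end{equation}
Unlike the energy law, this bound is linear in the relative velocity, as is the force. It turns out to control exactly the contribution of the force to the two-particle Morawetz functional, and \eqref{e:Morintro} follows.

That functional is not new. The multiplier $x\cdot v/\sqrt{R^2+|x|^2}$ comes from the kinetic moment lemmas of Lions and Perthame \cite{LP1992}, and its two-particle use is modeled on the interaction Morawetz inequality of \cite{CKSTT2004}. In one dimension related functionals were used by Bony \cite{Bony1987} and, for granular gases, by Jabin and Rey \cite{JR2017}. Our contribution is the control of the singular force by \eqref{e:tripleintro}.

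\subsection{Notation}
Points of the phase space are $z = (x,v) \in \R^{2n}$, and $B_r$ is the closed ball of radius $r$ about the origin. We let $\cP_1$ be the space of probability measures on $\R^{2n}$ with finite first moment, with the Wasserstein metric $W_1$. Convergence in $\cP_1$ is equivalent to convergence of the integrals of all continuous functions of at most linear growth. A subset of $\cP_1$ is relatively compact if $\int (|z|-A)_+ \dd\mu \to 0$ uniformly on it as $A\to \infty$. See \cite[Section 7.1]{AGS}.

For several points $z_1,z_2,\dots$ we write
\[
z_{ij} = (x_{ij},v_{ij}) = z_i - z_j, \quad r_{ij} = |x_{ij}|, \quad \phi_{ij} = \phi(x_i,x_j),
\]
\[
D = \max\{r_{12},r_{13},r_{23}\}, \qquad \phi_{123} = \min\{\phi_{12},\phi_{13},\phi_{23}\}.
\]
Brackets denote integration in all the variables present:
\[
\avg{F}_t = \int F(z_1,\dots,z_k) \dd\mu_t(z_1) \cdots \dd\mu_t(z_k).
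\]
The subscript is dropped when the measure is fixed. The energy and the mean relative speed are
\[
E(t) = \tfrac12 \avg{|v|^2}_t, \qquad G(t) = \avg{|v_{12}|}_t.
\]
We use the convention $\infty \cdot 0 = 0$, so that agents which are stuck together exert no force on each other.

\section{Tame communication kernels}

\subsection{Kernel, profile, modulus}
The exact form of \eqref{e:power} plays no role. We only need the kernel to be comparable to a radial function which does not drop too abruptly.

\begin{definition}\label{d:profile}
A {\em profile} is a non-increasing function $\psi:(0,\infty) \to (0,\infty)$ such that $r^\sigma \psi(r)$ is non-decreasing for some $0\leq \sigma<2$. We set $\psi(0) = \psi(0+) \in (0,\infty]$.
\end{definition}

\begin{definition}\label{d:tame}
A Borel function $\phi: \R^n \times \R^n \to [0,\infty]$ is a {\em tame kernel} if, for some profile $\psi$, some constants $0<\lambda \leq 1$ and $L \geq 0$, and all $x,y$,
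\begin{enumerate}[label=($\phi$\arabic*), leftmargin=40pt]
\item \label{i:f1} $\phi(x,y) = \phi(y,x)$;
\item \label{i:f2} $\lambda \psi(|x-y|) - L \leq \phi(x,y) \leq \psi(|x-y|) + L$.
\end{enumerate}
We call it {\em continuous} if it is continuous as a map into $[0,\infty]$, and {\em weakly singular} if $\int_0^1 \psi(r) \dd r<\infty$.
\end{definition}

The {\em modulus} of a weakly singular kernel is
\[
\omega(\delta) = \int_0^\delta (\psi(r) + L) \dd r.
\]
It satisfies $\omega(0+) = 0$ and $\delta(\psi(\delta)+L) \leq \omega(\delta)$.

Two consequences of the definitions will be used often. First, since $\psi$ is non-increasing,
\begin{equation}\label{e:phi123}
\phi_{123} \geq \lambda \psi(D) - L.
\end{equation}
Second, for $\ell>0$ the truncation $\phi \wedge \ell$ is tame with profile $\psi \wedge \ell$ and the same $\sigma,\lambda,L$.

\subsection{Basic examples}

\subsubsection{Power laws} The kernel \eqref{e:power} with $\alpha<2$ is tame and continuous, with $\sigma = \alpha$, $\lambda = 1$, $L=0$. It is weakly singular exactly when $\alpha<1$, and then $\omega(\delta) = \kappa \delta^{1-\alpha}/(1-\alpha)$.

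\subsubsection{Local and borderline kernels} Let $\phi = \phi(|x-y|) \geq 0$ be continuous, and bounded for $r\geq r_0$. Suppose that on $(0,r_0]$ it is positive and has the two monotonicity properties of a profile. Then it is tame with $\psi(r) = \phi(r\wedge r_0)$, $\lambda = 1$ and $L = \sup_{r\geq r_0} \phi(r)$. This allows compact support. It also covers the singularities $r^{-1}|\log r|^{-\gamma}$, which are weak exactly when $\gamma>1$.

\subsubsection{Rough coefficients} The kernel $a(x,y)|x-y|^{-\alpha}$, $0<\alpha<2$, is tame for any symmetric Borel function $a$ lying between two positive constants. It is continuous if $a$ is continuous off the diagonal.

\section{Kinetic dynamics: estimates for weak solutions}

In this section $\phi$ is any tame kernel. Continuity is not required.

By a {\em test-function} we mean $g \in C^1([0,T]\times \R^{2n})$ with bounded first derivatives, such that $\n_v g$ is Lipschitz in $z$ uniformly in $t$. We let $\Lambda_g$ be a common bound for $|\n_v g|$ and for this Lipschitz constant, and put
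\[
Q_g(t,z_1,z_2) = \tfrac12\, \phi_{12}\, v_{12} \cdot \big( \n_v g(t,z_1) - \n_v g(t,z_2) \big).
\]
The following is the notion used in \cite{PP2022,FP2024}, adjusted to measures with only a first moment.

\begin{definition}\label{d:weak}
A curve $\mu \in C([0,T];\cP_1)$ is a weak solution to \eqref{e:VA} if
\begin{equation}\label{e:findiss}
\int_0^T \avg{ \phi_{12} |v_{12}|^2 \one_{r_{12} \leq 1} }_t \dd t<\infty,
\end{equation}
and for every test-function $g$ and all $0\leq t\leq T$,
\begin{equation}\label{e:weak}
\avg{g(t)}_t = \avg{g(0)}_0 + \int_0^t \avg{\p_s g + v \cdot \n_x g}_s \dd s - \int_0^t \avg{Q_g}_s \dd s.
\end{equation}
A solution is global if this holds for every $T>0$.
\end{definition}

\begin{remark}(Integrability) \label{r:int}
By \eqref{e:findiss}, the set where $\phi_{12} = \infty$ and $v_{12} \neq 0$ is negligible. We have
\[
|Q_g| \leq \Lambda_g K_{12}, \qquad K_{12} := \phi_{12} |v_{12}| \min\{1, r_{12} + |v_{12}|\},
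\]
and
\begin{equation}\label{e:K}
K_{12} \leq \phi_{12} \big(2|v_{12}|^2 + r_{12}^2\big), \qquad K_{12} \one_{r_{12} \geq \delta} \leq (\psi(\delta)+L)|v_{12}|.
\end{equation}
Since $r^2\psi(r) \leq \psi(1)$ for $r\leq 1$, it follows that $\int_0^T \avg{K_{12}}_t \dd t<\infty$. So all the integrals in \eqref{e:weak} converge absolutely.
\end{remark}

\begin{remark}(Meaning of the force) \label{r:pv}
Let $\cA^\ell$ and $Q_g^\ell$ correspond to the kernel $\phi \wedge \ell$. By symmetry, $\avg{\cA^\ell(\mu) \cdot \n_v g} = -\avg{Q^\ell_g}$, and $Q_g^\ell \to Q_g$ under the majorant $\Lambda_g K_{12}$. Thus \eqref{e:weak} is equation \eqref{e:VA} with the alignment term understood as the distributional limit of $\n_v \cdot (\cA^\ell(\mu)\mu)$. Whenever $\phi_{12}|v_{12}|$ is integrable, it reduces to the usual unsymmetrized formulation.
\end{remark}

\begin{remark}(Empirical solutions) \label{r:emp}
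By a solution to \eqref{e:CS} we mean locally absolutely continuous curves $Z_i = (X_i,V_i)$ such that $\phi(X_i,X_j)|V_i - V_j|$ is locally integrable in time for all $i,j$, and \eqref{e:CS} holds almost everywhere. By the chain rule and \ref{i:f1}, the empirical measure $\sum_i m_i \delta_{Z_i(t)}$ is then a weak solution.
\end{remark}

All our barriers are built from the functions
\[
\eta_e(s) = \frac{s_+^2 - (s-e)_+^2}{2e}, \qquad e>0.
\]
They are convex, $\eta_e'$ is Lipschitz, $0\leq \eta_e' \leq 1$, and $\eta_e(s) \to s_+$ uniformly as $e\to 0$.

\subsection{Maximum principle and energy law}

The first part of the next lemma is a counterpart, for symmetric singular kernels, of the weak maximum principle of \cite{Shv-rough}. The second part is standard, cf.\ \cite{FP2024,PP2022}.

\begin{lemma}\label{l:mp}
For any weak solution and any $A,B \geq 0$,
\begin{equation}\label{e:tails}
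\avg{(|v|-B)_+}_t \leq \avg{(|v|-B)_+}_0, \qquad \avg{(|x|-A-Bt)_+}_t \leq \avg{(|x|-A)_+ + t(|v|-B)_+}_0.
\end{equation}
In particular, if $\supp \mu_0 \subset B_A \times B_B$, then $\supp \mu_t \subset B_{A+Bt} \times B_B$. If $E(0)<\infty$, then
\begin{equation}\label{e:energy}
E(t) + \frac12 \int_0^t \avg{\phi_{12}|v_{12}|^2}_s \dd s = E(0).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider $A,B>0$. The test-function $g = \eta_e(|v|-B)$ is convex, so $Q_g \geq 0$. For $g = \eta_e(|x|-A-Bt)$ we have $Q_g = 0$ and $\p_t g + v\cdot \n_x g \leq (|v|-B)_+$. Letting $e \to 0$ in \eqref{e:weak} gives the two inequalities in turn.

Next take $g = e\,\eta_e(|v|)$, which increases to $\frac12|v|^2$ as $e\to \infty$. Its gradient is the nearest point projection onto $B_e$. Hence $0\leq Q_g \leq \frac12 \phi_{12}|v_{12}|^2$, and $Q_g$ tends to this upper bound pointwise. By Fatou's Lemma the upper bound is integrable, and dominated convergence gives \eqref{e:energy}.
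\end{proof}

\subsection{Inner barriers and the three-body estimate}

\begin{proposition}\label{p:triple}
Every weak solution satisfies, for $0\leq s \leq t\leq T$,
\begin{equation}\label{e:triple}
G(t) + \int_s^t \avg{\phi_{123} |v_{12}|}_\tau \dd\tau \leq G(s).
\end{equation}
\end{proposition}

The proof requires differentiating a quadratic functional of the solution. We justify this first.

\begin{lemma}\label{l:double}
Let $H = H(z)$ be a time-independent test-function with $H(-z) = H(z)$. Then
\begin{equation}\label{e:double}
\begin{split}
\avg{H(z_{12})}_t - \avg{H(z_{12})}_s & = \int_s^t \avg{v_{12} \cdot \n_x H(z_{12})}_\tau \dd\tau \\
& - \int_s^t \avg{\phi_{12}\, v_{12} \cdot \big( \n_v H(z_{13}) - \n_v H(z_{23}) \big)}_\tau \dd\tau.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
For a fixed $\theta \in [0,T]$ let $g_\theta(z) = \int H(z-z_3) \dd\mu_\theta(z_3)$. This is a test-function with the same derivative bounds as $H$, and $\theta \mapsto \n g_\theta(z)$ is continuous for each $z$. The function $F(t,\theta) = \avg{g_\theta}_t$ is symmetric in $(t,\theta)$ because $H$ is even. By \eqref{e:weak},
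\[
F(t,\theta) - F(s,\theta) = \int_s^t f(\tau,\theta) \dd\tau, \qquad f(\tau,\theta) = \avg{v \cdot \n_x g_\theta}_\tau - \avg{Q_{g_\theta}}_\tau.
\]
By Remark~\ref{r:int}, $|f(\tau,\theta)|$ is bounded by the integrable function $C\avg{|v_1| + K_{12}}_\tau$. At every $\tau$ where this bound is finite, $f(\tau,\cdot)$ is continuous by dominated convergence. For a partition $s = t_0<\dots<t_J = t$, the symmetry of $F$ gives
\[
F(t,t) - F(s,s) = \sum_{j=0}^{J-1} \int_{t_j}^{t_{j+1}} \big( f(\tau,t_{j+1}) + f(\tau,t_j) \big) \dd\tau.
\]
As the mesh tends to zero, the sum converges to $2\int_s^t f(\tau,\tau) \dd\tau$. This is the right hand side of \eqref{e:double}, since $2\avg{v_1 \cdot \n_x H(z_{12})} = \avg{v_{12} \cdot \n_x H(z_{12})}$ by the oddness of $\n H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:triple}]
We apply Lemma~\ref{l:double} to
\[
H = \eta_e(|v|) = \frac{|v|^2 - (|v|-e)_+^2}{2e}, \qquad p(v) := \n_v H = \frac{v}{\max\{|v|,e\}}.
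\]
The transport term vanishes, and we are left with
\[
\avg{H(v_{12})}_t + \int_s^t \avg{\phi_{12} J_{12|3}}_\tau \dd\tau = \avg{H(v_{12})}_s, \qquad J_{ij|k} := v_{ij} \cdot \big( p(v_{ik}) - p(v_{jk}) \big).
\]
Since $H$ is convex and $v_{12} = v_{13} - v_{23}$, we have $J_{12|3} \geq 0$. So the integral can only decrease if $\phi_{12}$ is replaced by $\phi_{123}$, which is invariant under permutations of the three points. Using that $p$ is odd and collecting the coefficients of each $p(v_{ij})$, we find
\[
J_{12|3} + J_{23|1} + J_{31|2} = v_{12} \cdot p(v_{12}) + v_{13} \cdot p(v_{13}) + v_{23} \cdot p(v_{23}).
\]
Consequently,
\[
\avg{\phi_{12} J_{12|3}} \geq \avg{\phi_{123} J_{12|3}} = \avg{\phi_{123}\, v_{12} \cdot p(v_{12})} = \avg{\phi_{123} \frac{|v_{12}|^2}{\max\{|v_{12}|,e\}}}.
\]
It remains to let $e\to 0$ and use monotone convergence.
\end{proof}

\subsection{Morawetz estimate for weak solutions}

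\begin{theorem}\label{t:Mor}
Let $\phi$ be a tame kernel and $\mu$ a weak solution on $[0,T]$. Then for all $R\geq 0$,
\begin{equation}\label{e:Mor}
\int_0^T \avg{|v_{12}|^2 \one_{r_{12} \leq R}}_t \dd t \leq M R, \qquad M = \frac{C_\sigma}{\lambda}(1+LT)\, G(0),
\end{equation}
where $C_\sigma$ depends only on $\sigma$.
\end{theorem}

In the proof, a pair of agents exchanging momentum is observed from a third one. The effects on the two partners cancel up to a factor $r_{12}/D$. The next lemma shows that this factor is enough to move the kernel from the side $r_{12}$ to the longest side of the triangle, where Proposition~\ref{p:triple} applies.

\begin{lemma}\label{l:tri}
For any profile $\psi$ and any $\mu \in \cP_1$,
\begin{equation}\label{e:tri}
\avg{\psi(r_{12}) \frac{r_{12}}{D} |v_{12}| \one_{r_{12}>0}} \leq c_\sigma \avg{\psi(D) |v_{12}|},
\end{equation}
where $c_\sigma$ depends only on $\sigma$, and $c_\sigma = 1$ for $\sigma \leq 1$.
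\end{lemma}
\begin{proof}
If $\sigma \leq 1$, then $r\psi(r)$ is non-decreasing and the inequality holds pointwise. This already covers \eqref{e:power} with $\alpha \leq 1$.

In general we have $\psi(r) \leq 16\psi(4r)$, so a pointwise bound still holds where $D \leq 4r_{12}$. Each of the remaining triples satisfies
\begin{equation}\label{e:jk}
2^{j-1}<r_{12} \leq 2^j, \qquad 2^{k-1}<D\leq 2^k
\end{equation}
for some integers $k \geq j+2$. Both $r_{13}$ and $r_{23}$ then lie in $I_k = (2^{k-2},2^k]$. Put
\[
\Theta_k = \psi(2^{k+1}) \avg{|v_{12}| \one_{2^{k-2}<D\leq 2^{k+1}}}, \qquad \text{so that} \quad \sum_{k\in \Z} \Theta_k \leq 3\avg{\psi(D)|v_{12}|}.
\]

Fix $j,k$, let $\rho$ be the $x$-marginal of $\mu$, and define
\[
P = \{2^{j-1}<r_{12}\leq 2^j\}, \qquad a_i = \rho(x_i + B_{2^j}), \qquad q_{12} = \rho\big(\{x_3: r_{13},r_{23} \in I_k\}\big).
\]
Note that $a_i>0$ almost everywhere. The triples \eqref{e:jk} contribute at most $\psi(2^{j-1})2^{j-k+1} S_{jk}$ to the left hand side of \eqref{e:tri}, where $S_{jk} = \avg{\one_P |v_{12}| q_{12}}$. By the Cauchy-Schwarz inequality,
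\[
S_{jk}^2 \leq \avg{\one_P |v_{12}| (a_1+a_2)} \cdot \avg{\one_P |v_{12}| \frac{q_{12}^2}{a_1+a_2}} =: I \cdot II.
\]
On $P \cap \{r_{13} \leq 2^j\}$ we have $2^{j-1}<D\leq 2^{j+1}$. Therefore,
\[
I = 2\avg{\one_P |v_{12}| \one_{r_{13}\leq 2^j}} \leq \frac{2\Theta_j}{\psi(2^{j+1})}.
\]
In $II$ we write $q_{12}^2$ as an integral over two points $z_3,z_4$. Then we use $|v_{12}| \leq |v_{13}|+|v_{23}|$ and the symmetry between $z_1$ and $z_2$:
\[
II \leq 2 \avg{\frac{\one_{r_{12}\leq 2^j}}{a_1} |v_{13}| \one_{r_{13}\in I_k} \one_{r_{14} \in I_k}} = 2\avg{|v_{13}| \one_{r_{13}\in I_k} \one_{r_{14}\in I_k}} \leq \frac{2\Theta_k}{\psi(2^{k+1})}.
\]
The equality comes from integrating out $z_2$. The last step holds because the diameter of $\{x_1,x_3,x_4\}$ lies in $(2^{k-2},2^{k+1}]$.

Finally, $\psi(2^{j-1}) \leq 16\psi(2^{j+1})$ and $\psi(2^{j+1}) \leq 2^{\sigma(k-j)}\psi(2^{k+1})$. Thus,
\[
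\psi(2^{j-1})2^{j-k+1} S_{jk} \leq 64\cdot 2^{-(1-\sigma/2)(k-j)} \sqrt{\Theta_j\Theta_k}.
\]
Since $\sigma<2$, the sum over $k\geq j+2$ is bounded by a constant multiple of $\sum_k \Theta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Mor}]
It suffices to consider $R>0$. For $0<\e\leq 1$ let
\[
H(x,v) = b(x) \cdot \beta(v), \qquad b(x) = \frac{x}{\sqrt{R^2+|x|^2}}, \quad \beta(v) = \frac{v}{\sqrt{1+\e^2|v|^2}}.
\]
This is an even test-function, and $|H| \leq |v|$. Since $G$ is non-increasing, Lemma~\ref{l:double} gives
\begin{equation}\label{e:Mor1}
\int_0^T \avg{v_{12}\cdot \n_x H(z_{12})}_t \dd t \leq 2G(0) + \int_0^T \avg{\phi_{12}|v_{12}|\, \big|\n_v H(z_{13}) - \n_v H(z_{23})\big|}_t \dd t.
\end{equation}

{\sc Step 1}: the transport term. As symmetric matrices,
\[
\n b(x) = \frac{1}{\sqrt{R^2+|x|^2}}\left( \mathrm{Id} - \frac{x\otimes x}{R^2+|x|^2} \right) \geq \frac{R^2}{(R^2+|x|^2)^{3/2}} \mathrm{Id}.
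\]
Hence,
\begin{equation}\label{e:Mor2}
v\cdot \n_x H \geq \frac{\one_{|x|\leq R}}{2^{3/2}R}\, \frac{|v|^2}{\sqrt{1+\e^2|v|^2}}.
\end{equation}

{\sc Step 2}: the force term. The vector $b(x)$ consists of the first $n$ coordinates of $\xi/|\xi|$, where $\xi = (x,R)$. From the elementary inequality $\big| \xi/|\xi| - \xi'/|\xi'| \big| \leq 2|\xi-\xi'|/\max\{|\xi|,|\xi'|\}$ we get, for $r_{12}>0$,
\[
|b(x_{13}) - b(x_{23})| \leq \frac{2r_{12}}{\max\{r_{13},r_{23}\}} \leq \frac{4r_{12}}{D}.
\]
Furthermore, $|b|\leq 1$, $\|\n\beta\| \leq 1$, and $\n\beta$ is Lipschitz with constant $C\e$. Since $\n_v H = \n\beta(v) b(x)$,
\begin{equation}\label{e:Mor3}
\big|\n_v H(z_{13}) - \n_v H(z_{23})\big| \leq \frac{4r_{12}}{D}\one_{r_{12}>0} + C\min\{1,\e|v_{12}|\}.
\end{equation}
Multiplied by $\phi_{12}|v_{12}|$, the last term is dominated by $CK_{12}$ and tends to zero almost everywhere as $\e\to 0$.

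{\sc Step 3}: closing the estimate. We insert \eqref{e:Mor2} and \eqref{e:Mor3} into \eqref{e:Mor1} and let $\e\to 0$:
\[
\frac{1}{2^{3/2}R} \int_0^T \avg{|v_{12}|^2\one_{r_{12}\leq R}}_t \dd t \leq 2G(0) + 4\int_0^T \avg{\phi_{12}\frac{r_{12}}{D}|v_{12}| \one_{r_{12}>0}}_t \dd t.
\]
By \ref{i:f2}, Lemma~\ref{l:tri} and \eqref{e:phi123}, the last bracket does not exceed
\[
c_\sigma \avg{\psi(D)|v_{12}|}_t + LG(t) \leq \frac{c_\sigma}{\lambda}\avg{\phi_{123}|v_{12}|}_t + \Big( \frac{c_\sigma}{\lambda} + 1 \Big) L G(0).
\]
Proposition~\ref{p:triple} now yields \eqref{e:Mor}.
\end{proof}

For the kernel \eqref{e:power} we have $\lambda=1$ and $L=0$, so letting $T\to\infty$ proves \eqref{e:Morintro}. If $\alpha\leq 1$, the constant is $6\cdot 2^{3/2}<17$.

Integrability of the singularity has not been used so far. It enters in the next statement.

\begin{corollary}\label{c:noconc}
Let $\phi$ be weakly singular, and let $\mu \in C([0,T];\cP_1)$ be any curve that satisfies the inequality in \eqref{e:Mor} for all $R\geq 0$ with some constant $M$. Then for $0<\delta\leq 1$,
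\begin{equation}\label{e:noconc}
\int_0^T \avg{\phi_{12}|v_{12}|^2\one_{r_{12}\leq \delta}}_t \dd t \leq M\omega(\delta), \qquad \int_0^T \avg{K_{12}\one_{r_{12}\leq\delta}}_t \dd t \leq (2M+T)\,\omega(\delta).
\end{equation}
\end{corollary}
\begin{proof}
If $F:[0,\infty) \to [0,\infty]$ is non-increasing, its superlevel sets are intervals starting at $0$. So the layer-cake formula gives
\begin{equation}\label{e:cake}
\int_0^T \avg{F(r_{12})|v_{12}|^2}_t \dd t \leq M\int_0^\infty F(r) \dd r.
\end{equation}
The choice $F = (\psi+L)\one_{[0,\delta]}$ proves the first bound. The second follows from \eqref{e:K}, because $\phi_{12}r_{12}^2 \leq r_{12}\,\omega(r_{12}) \leq \omega(\delta)$ for $r_{12}\leq \delta$.
\end{proof}

\begin{remark}(Continuity of the energy)
Let $\phi$ be weakly singular, $E(0)<\infty$ and $0<t-s\leq 1$. Splitting the dissipation in \eqref{e:energy} at the distance $\delta = t-s$, we obtain
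\[
0\leq E(s) - E(t) \leq \big( \tfrac12 M + 2E(0) \big)\, \omega(t-s).
\]
For \eqref{e:power}, the energy of every such solution is therefore H\"older continuous of order $1-\alpha$.
\end{remark}

\begin{remark}(The exponent $\frac12$)
The definition of a solution in \cite{MP2018} requires $\phi_{12}|v_{12}|$ to be integrable. If $\alpha<\frac12$, every weak solution has this property, by \eqref{e:cake} with $F = r^{-2\alpha}\one_{[0,1]}$ and the Cauchy-Schwarz inequality. For $\frac12\leq \alpha<1$ we will obtain it for finitely many agents in Proposition~\ref{p:agents}. We do not know whether it holds for general data, and our argument does not need it.
\end{remark}

\section{Existence of global weak solutions}

We now add the assumption that the kernel is continuous, and prove the main result.

\begin{theorem}\label{t:weak}
Let $n\geq 1$, and let $\phi$ be a continuous weakly singular tame kernel, for instance \eqref{e:power} with any $0<\alpha<1$.
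\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=30pt]
\item For every $\mu_0\in \cP_1$ there exists a global weak solution to \eqref{e:VA} with initial datum $\mu_0$.
\item Let $\ell_k \in (0,\infty]$ with $\ell_k\to\infty$, and let $\mu^k$ be a weak solution on $[0,T]$ with kernel $\phi\wedge \ell_k$. If $\mu_0^k \to \mu_0$ in $\cP_1$, then a subsequence converges in $C([0,T];\cP_1)$ to a weak solution $\mu$ with kernel $\phi$. If moreover the energies satisfy $E^k(0) \to E(0)<\infty$, then $E^k(t)\to E(t)$ along this subsequence for all $t\leq T$.
\end{enumerate}
\end{theorem}

The choice $\ell_k \equiv \infty$ is allowed in (b), so the statement includes compactness of weak solutions of the singular equation itself.

\subsection{Approximate solutions}\label{s:approx}
For $\ell<\infty$ the kernel $\phi\wedge\ell$ is bounded and continuous. The corresponding system \eqref{e:CS} has a continuous right hand side of linear growth. By Peano's Theorem it has a global $C^1$ solution from any initial configuration.

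Given $\mu_0\in\cP_1$, choose finitely supported measures $\mu_0^k\to\mu_0$ in $\cP_1$, and let $\mu^k$ be the empirical measures of such solutions with $\ell_k = k$. They are weak solutions by Remark~\ref{r:emp}. So (a) follows from (b) by a diagonal argument in $T$, and it remains to prove (b).

\subsection{Compactness}
We write $\avg{\cdot}^k_t$ for integrals against $\mu^k_t$, and $Q^k_g$, $K_{12}^k$ for the expressions built from $\phi\wedge\ell_k$. Constants below do not depend on $k$.

By \eqref{e:tails} with $A=B$,
\[
\avg{\big(|z| - (2+T)B\big)_+}^k_t \leq \avg{(|x|-B)_+ + (1+T)(|v|-B)_+}^k_0.
\]
Since the data converge in $\cP_1$, the right hand side tends to zero as $B\to\infty$, uniformly in $k$. So all the measures $\mu^k_t$ lie in one compact subset of $\cP_1$.

The kernels $\phi\wedge\ell_k$ share the constants $\sigma,\lambda,L$, and their moduli do not exceed $\omega$. By Theorem~\ref{t:Mor}, all $\mu^k$ satisfy \eqref{e:Mor} with a common $M$. By Corollary~\ref{c:noconc},
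\begin{equation}\label{e:near}
\int_0^T \avg{K^k_{12}\one_{r_{12}\leq\delta}}^k_t \dd t \leq (2M+T)\,\omega(\delta), \qquad 0<\delta\leq 1.
\end{equation}

Mollification of a $1$-Lipschitz function of $z$ at a scale $\e\leq 1$ changes it by at most $\e$, and produces a test-function $g$ with $|\n g|\leq 1$ and $\Lambda_g \leq C/\e$. We use such $g$ in \eqref{e:weak}, and estimate $Q_g^k$ by \eqref{e:near} for $r_{12}\leq\delta$ and by \eqref{e:K} for $r_{12}>\delta$. By the Kantorovich-Rubinstein duality,
\[
W_1(\mu_t^k,\mu_s^k) \leq 2\e + \frac{C}{\e}\Big( \omega(\delta) + (1+\psi(\delta))|t-s| \Big).
\]
Choosing first $\e$ and then $\delta$ small, we see that the curves $\mu^k$ are equicontinuous. By the Arzel\`a-Ascoli Theorem a subsequence, not relabeled, converges in $C([0,T];\cP_1)$ to some curve $\mu$.

\subsection{Passing to the limit}
For each $t$ the products $\mu_t^k\otimes\mu_t^k$ converge to $\mu_t\otimes\mu_t$ in $W_1$. The function $|v_{12}|^2\one_{r_{12}<R'}$ is non-negative and lower semi-continuous. So by Fatou's Lemma,
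\[
\int_0^T \avg{|v_{12}|^2\one_{r_{12}<R'}}_t \dd t \leq MR'.
\]
Letting $R'\downarrow R$, we find that $\mu$ satisfies \eqref{e:Mor} with the same $M$. By Corollary~\ref{c:noconc} it satisfies \eqref{e:noconc}, and in particular \eqref{e:findiss}.

Fix a test-function $g$. The terms of \eqref{e:weak} that are linear in the measure converge, since their integrands are continuous and grow at most linearly. For the remaining term, let $\chi_\delta = \chi_\delta(r_{12}) \in [0,1]$ be continuous, equal to $0$ for $r_{12}\leq\delta/2$ and to $1$ for $r_{12}\geq\delta$. As soon as $\ell_k\geq\psi(\delta/2)+L$, we have $\chi_\delta Q_g^k = \chi_\delta Q_g$. This function is continuous and bounded by $C_\delta|v_{12}|$. Hence,
\[
\int_0^t \avg{\chi_\delta Q_g^k}_s^k \dd s \to \int_0^t \avg{\chi_\delta Q_g}_s \dd s.
\]
The parts with $1-\chi_\delta$ are controlled by \eqref{e:near} for $\mu^k$ and by \eqref{e:noconc} for $\mu$. Thus,
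\[
\limsup_{k\to\infty} \left| \int_0^t \avg{Q_g^k}^k_s \dd s - \int_0^t \avg{Q_g}_s \dd s \right| \leq 2\Lambda_g(2M+T)\,\omega(\delta).
\]
Letting $\delta\to 0$ shows that $\mu$ is a weak solution.

Suppose finally that $E^k(0)\to E(0)<\infty$. The energy law \eqref{e:energy} holds for $\mu$, and for $\mu^k$ with $k$ large. Each of the two terms on its left hand side is lower semi-continuous along the sequence. For the dissipation, this is seen by bounding $\phi\wedge\ell_k$ from below by $\phi\wedge\ell$ with $\ell$ fixed, and then letting $\ell\to\infty$. Since the sums converge, so does each term. The proof of Theorem~\ref{t:weak} is complete. \qed

\section{Applications}

\subsection{Agent-based system and the mean-field limit}
For $\alpha<1$, Peszek \cite{P2014} constructed piecewise weak solutions to \eqref{e:CS}, which are restarted each time agents stick together. Absolute continuity of the velocities was proved in \cite{P2015} for $\alpha<\frac12$. See \cite{Byeon2023} for the regularity on the real line. The three-body estimate gives absolutely continuous solutions in the full range and in all dimensions. At fixed $N$ it plays the role of the total variation bound for consensus systems of Hendrickx and Tsitsiklis \cite{HT2013}.

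\begin{proposition}\label{p:agents}
Let $\phi$ be as in Theorem~\ref{t:weak}. For any masses and any initial configuration, possibly with coinciding positions, the system \eqref{e:CS} has a global solution in the sense of Remark~\ref{r:emp}.
\end{proposition}
\begin{proof}
Let $Z_i^\ell = (X_i^\ell,V_i^\ell)$ be solutions of the truncated systems of Section~\ref{s:approx} with the given data. By Theorem~\ref{t:weak}, along a sequence $\ell\to\infty$ their empirical measures converge to a global weak solution $\mu$, locally uniformly in time. The functional $G$ is $2$-Lipschitz with respect to $W_1$, so the corresponding functions $G^\ell$ converge to $G$ locally uniformly. In this proof constants may depend on the masses and the data, but not on $\ell$.

{\sc Step 1}: convergence of trajectories. In \eqref{e:triple} we keep only the triples $(Z_i^\ell,Z_j^\ell,Z_j^\ell)$, which carry the weight $m_im_j^2$. For these, \eqref{e:phi123} and \ref{i:f2} show that the minimum of the truncated kernel is at least $\lambda(\phi\wedge\ell)(X_i^\ell,X_j^\ell) - 2L$. Therefore, for $s<t$,
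\begin{equation}\label{e:TV}
|V_i^\ell(t) - V_i^\ell(s)| \leq \sum_j m_j\int_s^t (\phi\wedge\ell)(X_i^\ell,X_j^\ell)|V_i^\ell - V_j^\ell| \dd\tau \leq C\big( G^\ell(s) - G^\ell(t) + t-s \big).
\end{equation}
A locally uniformly convergent sequence of continuous functions is equicontinuous on bounded intervals. So, along a further subsequence, $Z_i^\ell\to Z_i$ locally uniformly. We have $\dot X_i = V_i$, $\mu_t = \sum_i m_i\delta_{Z_i(t)}$, and
\begin{equation}\label{e:VG}
|V_i(t)-V_i(s)| \leq C\big( G(s)-G(t)+t-s \big).
\end{equation}
By \eqref{e:TV} and Fatou's Lemma, $\phi(X_i,X_j)|V_i-V_j|$ is locally integrable.

{\sc Step 2}: absolute continuity. Let $U_i = \big(V_i, \sum_j m_j\phi(X_i,X_j)(V_j-V_i)\big)$. Since the force is integrable, we can undo the symmetrization in \eqref{e:weak}. For time-independent test-functions this gives
\begin{equation}\label{e:unsym}
\sum_i m_i\big( g(Z_i(t)) - g(Z_i(s)) \big) = \int_s^t \sum_i m_i \n g(Z_i)\cdot U_i \dd\tau.
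\end{equation}
Taking for $g$ mollified $1$-Lipschitz functions, we get $W_1(\mu_s,\mu_t) \leq \int_s^t\sum_i m_i|U_i| \dd\tau$. So $G$ is locally absolutely continuous, and by \eqref{e:VG} so is each $V_i$.

{\sc Step 3}: the equation. We differentiate \eqref{e:unsym} for $g$ in a countable subset of $C_c^\infty(\R^{2n})$ that is dense in the $C^1$ norm. For almost every $t$ we obtain $\sum_j m_j \n g(Z_j)\cdot(\dot Z_j - U_j) = 0$ for all $g\in C_c^\infty$. This means that for each $i$,
\[
\sum_{j:\, Z_j(t) = Z_i(t)} m_j\big( \dot Z_j(t) - U_j(t) \big) = 0.
\]
On the set of times where $Z_j=Z_i$ we have $U_j=U_i$, and also $\dot Z_j = \dot Z_i$ almost everywhere. Hence $\dot Z_i = U_i$ almost everywhere.
\end{proof}

\begin{corollary}\label{c:mf}
Let $\phi$ be as in Theorem~\ref{t:weak}, $\mu_0\in\cP_1$ and $T>0$. The set $\cS$ of weak solutions on $[0,T]$ with datum $\mu_0$ is non-empty and compact in $C([0,T];\cP_1)$. If $\mu^N$ are the empirical measures of any solutions to \eqref{e:CS} such that $W_1(\mu_0^N,\mu_0)\to 0$, then
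\[
\lim_{N\to\infty}\ \inf_{\mu\in\cS}\ \sup_{t\leq T} W_1(\mu^N_t,\mu_t) = 0.
\]
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{t:weak} with $\ell_k=\infty$. By the same theorem and Remark~\ref{r:emp}, every subsequence of $\mu^N$ has a further subsequence converging to an element of $\cS$.
\end{proof}

\subsection{Sharpness of the threshold}
If the profile is not integrable, both parts of Theorem~\ref{t:weak} fail, and the second one fails even when the limiting datum is smooth. The example in part (a) below was pointed out for $\alpha\geq n$ by Fabisiak and Peszek \cite{FP2024}. We denote by $\rho_0$ and $u_0$ the macroscopic density and velocity of $\mu_0$, and set $\bar E = \frac12\int|u_0|^2\dd\rho_0$. For compactly supported data, $\bar E<E(0)$ unless $\mu_0$ is monokinetic.

\begin{proposition}\label{p:sharp}
Let $\phi$ be a continuous tame kernel with $\int_0^1\psi(r)\dd r = \infty$.
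\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=30pt]
\item If $\nu$ is a compactly supported probability measure on $\R^n$ other than a Dirac mass, then there is no weak solution with datum $\delta_0\otimes\nu$ on any time interval.
\item Let $\mu_0$ be compactly supported with $\bar E<E(0)$. There exist $\ell_k\to\infty$ and empirical solutions $\mu^k$ with kernels $\phi\wedge\ell_k$, whose data have uniformly bounded supports and converge to $\mu_0$, such that
\[
E^k(t)\leq \bar E + 2/k \quad \text{for all } t\geq 1/k.
\]
In particular, no subsequence converges to a weak solution with datum $\mu_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B>0$ be a bound for the initial speeds.

(a) By Lemma~\ref{l:mp}, a weak solution would satisfy $r_{12}\leq 2Bt$ on the support of $\mu_t\otimes\mu_t$. By continuity, $\avg{|v_{12}|^2}_t\geq G(t)^2\geq c>0$ on some interval $[0,t_0]$ with $2Bt_0\leq 1$. Then
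\[
\int_0^{t_0}\avg{\phi_{12}|v_{12}|^2\one_{r_{12}\leq 1}}_t \dd t \geq c\int_0^{t_0}\big(\lambda\psi(2Bt)-L\big)_+ \dd t = \infty,
\]
contrary to \eqref{e:findiss}.

(b) Fix $k$ and cover $\R^n_x$ by a grid of disjoint cubes of side $1/k$. Finitely many of them have positive mass $\varrho_j$. We move the mass of each such cube to its center. We then replace its velocity distribution by a finitely supported one in $B_B$, with the same mean and at $W_1$-distance at most $1/k$, by taking barycenters over a fine partition. This defines $\mu_0^k$, and $\mu_0^k\to\mu_0$.

Solve \eqref{e:CS} from this datum with kernel $\phi\wedge\ell$. Call the agents issued from one center a group, and let $\bar V_j(t)$ be the mean velocity of the $j$th group. By Jensen's inequality, $\frac12\sum_j\varrho_j|\bar V_j(0)|^2\leq\bar E$. All speeds remain bounded by $B$, so for $t\leq 1/(4Bk)$ different groups are at least $1/(2k)$ apart. Interactions within a group cancel in the mean. Hence $|\frac{\mathrm{d}}{\mathrm{d}t}\bar V_j|\leq 2B\big(\psi(\frac{1}{2k})+L\big)$ on this time interval. We can therefore choose $0<\tau\leq\min\{1/k,1/(4Bk)\}$, independent of $\ell$, such that on $[0,\tau]$
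\[
E^k(t)\leq \bar E + \frac1k + \cE(t), \qquad \cE(t) := \frac12\sum_j\ \sum_{i\text{ in group } j} m_i|V_i-\bar V_j|^2.
\]
Pairs from the same group are at most $2Bt$ apart, and they contribute at least $4\cE(t)\min_j\varrho_j$ to $\avg{|v_{12}|^2}_t$. By \eqref{e:energy},
\[
\frac{B^2}{2}\geq 2\min_j\varrho_j\cdot\min_{[0,\tau]}\cE\cdot\int_0^\tau\big(\lambda(\psi(2Bt)\wedge\ell)-L\big)_+\dd t.
\]
The integral tends to infinity with $\ell$. So for some $\ell_k\geq k$ we have $\min_{[0,\tau]}\cE\leq 1/k$. Since $E^k$ is non-increasing, the stated bound follows. Any limit has energy at most $\bar E$ for $t>0$, whereas the energy of a weak solution with datum $\mu_0$ is continuous by \eqref{e:energy}.
\end{proof}

Together with Theorem~\ref{t:weak}, this shows that for a continuous tame kernel equation \eqref{e:VA} is solvable for all data in $\cP_1$ if and only if $\int_0^1\psi(r)\dd r<\infty$. The proof of (a) does not use the restriction $\sigma<2$, so it applies to \eqref{e:power} for every $\alpha\geq 1$.

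\subsection{Periodic environment}
Let the positions vary in $\T^n=\R^n/\Z^n$, and read $|x-y|$ as the geodesic distance. Then Theorem~\ref{t:Mor} holds for solutions of finite energy, with
\[
M = C_\sigma\lambda^{-1}(1+LT)G(0)+CTE(0).
\]
Indeed, the proofs of Lemma~\ref{l:double}, Proposition~\ref{p:triple} and Lemma~\ref{l:tri} are unchanged. For $R>\frac18$ the estimate follows from $\avg{|v_{12}|^2}_t\leq 4E(0)$. For $R\leq\frac18$ we multiply the field $b$ by a fixed smooth radial cut-off, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. This subtracts at most $C|v|^2$ from the right hand side of \eqref{e:Mor2}, which accounts for the new term in $M$.

The modified field satisfies $|b|\leq 1$ and $\|\n b(x)\|\leq C/\dist(x,0)$. If $D>4r_{12}$, the shortest path from $x_{13}$ to $x_{23}$ stays at distance at least $D/2$ from the origin. So $|b(x_{13})-b(x_{23})|\leq Cr_{12}/D$ in all cases, and the rest of the proof goes through.

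Consequently, Theorem~\ref{t:weak}, Proposition~\ref{p:agents} and Corollary~\ref{c:mf} remain valid on $\T^n$, with the same proofs, provided the initial energies are finite and uniformly bounded.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, {\em Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Bony1987} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, {\em Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1987).

\bibitem{Byeon2023} J. Byeon, Asymptotic dynamics for the Cucker-Smale model with velocity control, arXiv:2302.03272.

\bibitem{CCH2014} J. A. Carrillo, Y.-P. Choi, and M. Hauray, Local well-posedness of the generalized Cucker-Smale model with singular kernels, {\em ESAIM Proc. Surveys} 47 (2014), 17--35.

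\bibitem{CCMP2017} J. A. Carrillo, Y.-P. Choi, P. B. Mucha, and J. Peszek, Sharp conditions to avoid collisions in singular Cucker-Smale interactions, {\em Nonlinear Anal. Real World Appl.} 37 (2017), 317--328.

\bibitem{CZ2021} Y.-P. Choi and X. Zhang, One dimensional singular Cucker-Smale model: uniform-in-time mean-field limit and contractivity, {\em J. Differential Equations} 287 (2021), 428--459.

\bibitem{CKSTT2004} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, {\em Comm. Pure Appl. Math.} 57 (2004), 987--1014.

\bibitem{CS2007} F. Cucker and S. Smale, Emergent behavior in flocks, {\em IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{FP2024} M. Fabisiak and J. Peszek, Inevitable monokineticity of strongly singular alignment, {\em Math. Ann.} (2024), arXiv:2211.01448.

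\bibitem{HKPZ2019} S.-Y. Ha, J. Kim, P. Pickl, and X. Zhang, A probabilistic approach for the mean-field limit to the Cucker-Smale model with a singular communication, {\em Kinet. Relat. Models} 12 (2019), 1045--1067.

\bibitem{HL2009} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, {\em Commun. Math. Sci.} 7 (2009), 297--325.

\bibitem{HT2008} S.-Y. Ha and E. Tadmor, From particle to kinetic and hydrodynamic descriptions of flocking, {\em Kinet. Relat. Models} 1 (2008), 415--435.

\bibitem{HT2013} J. M. Hendrickx and J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, {\em IEEE Trans. Automat. Control} 58 (2013), 214--218.

\bibitem{JR2017} P.-E. Jabin and T. Rey, Hydrodynamic limit of granular gases to pressureless Euler in dimension 1, {\em Quart. Appl. Math.} 75 (2017), 155--179.

\bibitem{LP1992} P.-L. Lions and B. Perthame, Lemmes de moments, de moyenne et de dispersion, {\em C. R. Acad. Sci. Paris S\'er. I Math.} 314 (1992), 801--806.

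\bibitem{MMPZ2019} P. Minakowski, P. B. Mucha, J. Peszek, and E. Zatorska, Singular Cucker-Smale dynamics, in {\em Active Particles, Vol. 2}, Birkh\"auser, 2019, arXiv:1807.08617.

\bibitem{MP2018} P. B. Mucha and J. Peszek, The Cucker-Smale equation: singular communication weight, measure-valued solutions and weak-atomic uniqueness, {\em Arch. Ration. Mech. Anal.} 227 (2018), 273--308.

\bibitem{P2014} J. Peszek, Existence of piecewise weak solutions of a discrete Cucker-Smale's flocking model with a singular communication weight, {\em J. Differential Equations} 257 (2014), 2900--2925.

\bibitem{P2015} J. Peszek, Discrete Cucker-Smale flocking model with a weakly singular weight, {\em SIAM J. Math. Anal.} 47 (2015), 3671--3686.

\bibitem{PP2022} J. Peszek and D. Poyato, Measure solutions to a kinetic Cucker-Smale model with singular and matrix-valued communication, arXiv:2207.14764.

\bibitem{Shv-rough} R. Shvydkoy, On kinetic alignment models with rough communication kernel, arXiv:2610.41047.

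\end{thebibliography}

\end{document}
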